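# Stable Identifiability and Optimal Sample Complexity of Gaussian Mixtures with Arbitrary Covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many samples are needed to recover a mixture of $M$ Gaussians in $\mathbb R^d$ with arbitrary unknown weights, means and covariances. Suppose the overlap of any two components (one minus their total variation distance) is at most a small constant times the least weight. Then $O(Md^2(\epsilon^{-2}+\epsilon^{-1}\log M))$ samples recover the weighted components to total $L^1$ error $\epsilon$, even with an $O(\epsilon)$ fraction of outliers. For $\epsilon\le1/\log M$, this is optimal even when the labels are observed. The result rests on an identifiability inequality whose constants depend on neither $d$ nor $M$. We also prove identifiability against arbitrary competing mixtures under polynomially small overlap, and local linear convergence of the EM algorithm with unknown covariances.

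## 1. Introduction

A good estimate of a mixture density need not reveal its components. The density of a mixture of $M$ Gaussians in $\mathbb R^d$ can be learned from $\tilde O(Md^2)$ samples [3], while its components may require exponentially many in $M$ [21]. For spherical components, Regev and Vijayaraghavan [23] showed that the gap disappears once the means are $\Omega(\sqrt{\log M})$ apart, that is, once the components have overlap $1/\mathrm{poly}(M)$. With arbitrary covariances, components can cross or nest, and the picture is much less complete. The known guarantees for such mixtures [4, 12] require an overlap that is exponentially small in a power of $M$, and a sample size whose exponent in $d$ grows with $M$. To our knowledge, it has been open whether overlap $1/\mathrm{poly}(M)$ permits recovery from $\mathrm{poly}(M,d)$ samples.

We show that it does, and we obtain the optimal rate. Our starting point is the analysis of the EM algorithm by Zhao, Li and Sun [27]. They control the interaction between components through integrals weighted by $w_i(1-w_i)$ and $w_iw_j$, where $w_i$ is the posterior probability of label $i$. When these integrals are small, the mixture behaves locally like $M$ separate Gaussians. We use this idea to compare two mixtures in total variation. It handles components that are already close to each other. For the remaining components we prove a new inequality for families of quadratic polynomials (Lemma 1). It implies that a Gaussian cannot be imitated by a patchwork of other Gaussians that barely overlap, however many are used.

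Section 2 defines the model and the measures of separation. Section 3 states the results, Section 4 proves them, and Section 5 discusses their limits. Technical lemmas are proved in the appendices.

### 1.1 Related work

The closest results are the robust identifiability and clustering theorems of Diakonikolas, Hopkins, Kane and Karmalkar [12] and Bakshi and Kothari [4]. They cover arbitrary covariances and give polynomial-time algorithms for constant $M$. Our results are statistical, and they remove the superpolynomial dependence on $M$ from both the overlap and the sample size. Spectral methods [1, 17] need the means to be far apart relative to the largest variances, and Buhai and Steurer [10] assume a common covariance. Classical inequalities between mixture densities and their parameters [16] have constants that depend on $M$ and $d$; see [22] for recent work on the role of separation in them.

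For spherical components, Kwon and Caramanis [18] reduced the sample size of [23] to $\tilde O(\max\{Md/\epsilon^2,M^3d\})$ in the balanced case. Romanov, Bendory and Ordentlich [24] studied random centers with known spherical covariance. We take from them the idea of measuring separation by a decoding error.

The non-asymptotic theory of EM was developed in [5, 26, 27] and sharpened for spherical components in [18, 25]. Bing, Kong and Li [7] allow an unknown common covariance. For distinct covariances, Ma, Xu and Jordan [20] related the asymptotic rate of EM to the overlap. We are not aware of an earlier dimension-free basin of attraction in that setting.

## 2. Gaussian mixtures with arbitrary covariances

A *component* is a function $f=\pi\,\mathcal N(\cdot\,;\mu,\Sigma)$ with $\pi>0$ and $\Sigma\succ0$. Equivalently, it is an integrable function whose logarithm is a polynomial of degree at most two. A *mixture* is a finite list $F=(f_1,\dots,f_M)$ of components whose weights $\pi_i$ sum to one. Its density is $p=\sum_if_i$, its law is $P$, and its posterior weights are $w_i=f_i/p$. For a second mixture $G=(g_j)$ we write $q$, $\pi'_j$ and $w'_j$.

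We measure the distance between mixtures by
$$\Delta(F,G)=\min_\sigma\sum_i\|f_i-g_{\sigma(i)}\|_1,$$
where $\sigma$ is a permutation and the shorter list is padded with zeros. This is twice the total variation distance between the labeled distributions, after the best relabeling. It controls every parameter. Indeed $|\pi_i-\pi_i'|\le\|f_i-g_i\|_1$, and the normalized components are within $\|f_i-g_i\|_1/\pi_i$ in total variation. When small, the latter distance has the order of $\|\Sigma_i^{-1/2}(\mu_i'-\mu_i)\|_2+\|\Sigma_i^{-1/2}\Sigma_i'\Sigma_i^{-1/2}-I\|_F$ [2, 11].

We use three measures of separation: the overlap, the confusion of component $i$, and the Bayes error,
$$\rho=\max_{i\ne j}\int\min\Big\{\frac{f_i}{\pi_i},\frac{f_j}{\pi_j}\Big\},\qquad \eta_i=\frac1{\pi_i}\int p\,w_i(1-w_i),\qquad \beta=\int\big(p-\max_if_i\big).$$
Thus $\eta_i$ is the probability that a label drawn from the posterior is wrong, given that the true label is $i$. With $\eta=\max_i\eta_i$ and $\kappa=\min_i\pi_i$,
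$$\beta\le\sum_i\pi_i\eta_i\le2\beta,\qquad \eta\le\rho/\kappa. \tag{1}$$
The first pair follows from $(\max_if_i)^2/p\le\sum_if_i^2/p\le\max_if_i$. The last follows from $\pi_i\eta_i\le\sum_{j\neq i}\int\min\{f_i,f_j\}$ and $\max\{\pi_i,\pi_j\}\le\pi_i\pi_j/\kappa$.

Theorem 1 provides a universal constant $\eta_0>0$. The total weight of the poorly separated components is
$$b(F)=\sum_{i:\,\eta_i>\eta_0}\pi_i .$$
By (1), $b(F)\le2\beta/\eta_0$, and $b(F)=0$ whenever $\rho\le\eta_0\kappa$.

Let $\mathcal Q$ be the space of polynomials of degree at most two. Given a sample with empirical law $P_n$, the *EM algorithm* updates $G$ by matching weights, means and covariances:
$$\int s\,g_i^+=\int s\,w_i'\,dP_n\qquad\text{for all }s\in\mathcal Q. \tag{2}$$
Its population version has $P$ in place of $P_n$.

**Notation.** We set $D=\dim\mathcal Q=(d+1)(d+2)/2$. The norm $\|s\|_f$ is the $L^2$ norm under the Gaussian law proportional to $f$. The letters $c,C$ denote positive universal constants that may change between occurrences. The function $\theta(x,y)=xy/(x+y)$ on $[0,\infty)^2$ is nondecreasing, subadditive and 1-Lipschitz in each variable, and lies between $\frac12\min\{x,y\}$ and $\min\{x,y\}$. Note that $f_i(1-w_i)=\theta(f_i,p-f_i)$.

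## 3. Statement of the main results

Our first result says that for separated mixtures, the distance between densities and the distance between components are equivalent.

**Theorem 1.** *There are universal constants $\eta_0,C>0$ such that any two Gaussian mixtures, in any dimension and with any numbers of components, satisfy*
$$\|p-q\|_1\le\Delta(F,G)\le C\big(\|p-q\|_1+b(F)+b(G)\big).$$

In particular, $\Delta(F,G)\le C\|p-q\|_1$ when both mixtures have confusion at most $\eta_0$. There is no bound on the means or the condition numbers, and no lower bound on the weights.

Some restriction on $G$ is needed, since splitting a component into two identical halves leaves the density unchanged. The second result shows that under a stronger condition on $F$, splitting components is essentially the only thing a good fit can do.

**Theorem 2.** *There are universal constants $c_0,C>0$ such that the following hold for every Gaussian mixture $F$ with $M$ components.*

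*(i) For every Gaussian mixture $G$ with $N$ components, there is a map $\sigma:[N]\to[M]$ with*
$$\sum_{i=1}^M\Big\|f_i-\sum_{j:\,\sigma(j)=i}g_j\Big\|_1\le C\big(\|p-q\|_1+N\beta^{1/35}\big).$$

*(ii) Suppose $\rho\le c_0\kappa^{71}$. Then every Gaussian mixture $G$ with at most $M$ components and $\|p-q\|_1\le c_0\kappa$ has exactly $M$ components and satisfies $\Delta(F,G)\le C\|p-q\|_1$.*

By part (ii), any accurate density estimator that outputs an $M$-component mixture also estimates the components. Part (i) covers overfitted estimators. The threshold $c_0\kappa$ has the right order. To see this, let $F$ have weights $1-\kappa$ and $\kappa$, and let $G$ consist of two equal copies of the heavier Gaussian. Then $\|p-q\|_1\le2\kappa$, but $\Delta(F,G)\ge1-2\kappa$.

We turn to estimation. An *$\varepsilon$-corrupted sample* is obtained from $n$ independent draws from $P$ by letting an adversary inspect them and replace at most $\varepsilon n$.

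**Theorem 3.** *There is an estimator $\hat F$, depending only on the data and on $M$, with the following property. Let $F$ be any Gaussian mixture with at most $M$ components, and let $t\ge1$. Given an $\varepsilon$-corrupted sample of size $n$, with probability at least $1-2e^{-t}$,*
$$\Delta(\hat F,F)\le C\left(\sqrt{\frac{Md^2+t}{n}}+\frac{Md^2\log M}{n}+\varepsilon+b(F)\right).$$
*The estimate $\hat F$ is a Gaussian mixture with at most $M$ components.*

If $\rho\le\eta_0\kappa$, the last term vanishes and we get the sample size announced in the abstract. The theorem also gives a clustering guarantee with no separation assumption. After relabeling, the rule that assigns $x$ to the largest $\hat f_i(x)$ errs with probability at most $\beta+\Delta(\hat F,F)$. Since $b(F)\le2\beta/\eta_0$, this is within a universal factor of the Bayes error, up to the sampling and corruption terms.

**Optimality of the rate.** The first term is needed even with labels, by a standard argument. Place $M$ equally weighted components far apart, with covariances $I+\delta S_i/d$, where each $S_i$ is a symmetric sign matrix and $\delta\le c$. Changing $H$ of the free signs changes the mixture by at least $c\delta H/(Md^2)$ in $\Delta$ [11]. Changing one sign changes the law of a labeled observation by $O(\delta^2/(Md^2))$ in Kullback–Leibler divergence. Assouad's lemma then gives a minimax risk of at least $c\min\{1,\sqrt{Md^2/n}\}$. Theorem 3 matches this bound once $n\ge Md^2\log^2M$.

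Finally, the same mechanism makes EM a contraction. For a mixture $G$ indexed like $F$, put
$$R(G)^2=\sum_i\pi_i\,\|\log(g_i/f_i)\|_{f_i}^2 .$$

**Theorem 4.** *There are universal constants $c,C>0$ such that the following hold when $\eta\le c$ and $R(G)^2\le c\kappa$.*

*(i) The population EM update satisfies*
$$R(G^+)\le C\big(\eta+R(G)^2/\kappa\big)^{1/4}R(G)\le\tfrac14R(G).$$

*(ii) Run $T$ steps of (2) from $G$. At step $t$ use a fresh uncorrupted sample of size $n_t=2^tn_0$, where $n_0\ge CMd^2/\kappa$. With probability at least $0.9$, the last iterate satisfies*
$$R(G^T)\le4^{-T}R(G)+C\sqrt{Md^2/n_T}.$$

Theorem 3 supplies a valid initial iterate from $O(Md^2/\kappa^2)$ samples. Indeed, if $\Delta(\hat F,F)$ is a small multiple of $\kappa$, then Lemma 2(b) below gives $R(\hat F)^2\le C\Delta(\hat F,F)^2/\kappa$ after relabeling.

## 4. Proofs of the main results

The proofs use two facts about quadratic polynomials, both proved in Appendix A.

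**Lemma 1.** *Let $\gamma$ be a Gaussian measure, let $\ell_1,\dots,\ell_N\in\mathcal Q$, and let $\tau>0$. Define*
$$S=\{x:\text{for some }j,\ \tau\text{ lies between }|\ell_j(x)|\text{ and }\|\ell_j\|_{L^2(\gamma)}\},$$
$$B=\{x:\text{for some }j,\ \tau/2\le|\ell_j(x)|\le17\tau\},$$
*where "between" includes the endpoints. Then $\gamma(S)\le288\,\gamma(B)$.*

Informally, a polynomial cannot get from its typical size to the other side of $\tau$ without spending comparable probability near $\tau$. What matters is that the constant does not depend on $N$.

**Lemma 2.** *Let $u,u'\in\mathcal Q$, and take all norms under a Gaussian measure.*

*(a) If $\|u\|_2,\|u'\|_2\le\delta\le c$, then $\|e^{|u|}\|_8\le2$ and $\|e^u-e^{u'}-(u-u')\|_2\le C\delta\|u-u'\|_2$.*

*(b) If $\|u\|_2\le c$ or $\|e^u-1\|_1\le c$, then $\|u\|_2/C\le\|e^u-1\|_1\le\|e^u-1\|_2\le2\|u\|_2$.*

### 4.1 Proof of Theorem 1

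The left inequality is the triangle inequality. For the right one, we construct a function $\phi$ with $|\phi|\le1$ for which $\int\phi\,(p-q)$ is large.

Let $\tau\le1/20$ be a small universal constant, fixed in Step 2. Call $f_i$ and $g_j$ *close* if $\|\log(g_j/f_i)\|_{f_i}<\tau$. Choose a maximal family of disjoint close pairs, and index it by a set $I_0$. Pair each remaining component with the zero function, and index these pairs by a set $U$. Both mixtures are now indexed by $a\in I_0\cup U$. Put
$$\Delta_0=\sum_{a\in I_0}\|f_a-g_a\|_1,\qquad m=\sum_{a\in U}\|f_a-g_a\|_1,\qquad \Delta_*=\Delta_0+m\ge\Delta(F,G).$$

Let $p_U$ and $\bar f$ be the sum and the maximum of $(f_a)_{a\in U}$, both zero if $U$ is empty. Define $q_U$ and $\bar g$ likewise. Set
$$h_a=\max\{f_a,g_a\},\qquad h=\sum_ah_a\ge\max\{p,q\},\qquad v_a=h_a/h,\qquad v_U=\sum_{a\in U}v_a .$$
For $a\in I_0$, let $s_a=\operatorname{sign}(f_a-g_a)$. For $a\in U$, let $s_a=s_U:=\operatorname{sign}(\bar f-\bar g)$. Our test function is
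$$\phi=\sum_av_as_a. \tag{3}$$

Write $b=b(F)+b(G)$. As in [27], the interaction between components is measured by integrals against the complementary weights:
$$V_0=\sum_{a\in I_0}\int|f_a-g_a|(1-v_a),\qquad V_U=\sum_{a\in U}\int\big[f_a(1-w_a)+g_a(1-w_a')\big]\le\eta_0m+b .$$

**Step 1 (decoupling the components).** We have $|\phi-s_a|\le2(1-v_a)$ for $a\in I_0$, and $|\phi-s_U|\le2(1-v_U)$. Therefore
$$\int\phi\,(p-q)\ge\Delta_0-2V_0+\int(p_U-q_U)s_U-2\int(p_U+q_U)(1-v_U).$$

Since $\sum_{a\in U}f_aw_a\le\bar f$, and similarly for $G$,
$$\int(p_U-\bar f)+\int(q_U-\bar g)\le V_U. \tag{4}$$
Hence $\int(p_U-q_U)s_U\ge\|\bar f-\bar g\|_1-V_U$.

Next, $h(1-v_U)=\sum_{I_0}h_a\le(p-p_U)+\sum_{I_0}|f_a-g_a|$, and the same bound holds with $q-q_U$ in place of $p-p_U$. It follows that
$$(p_U+q_U)(1-v_U)\le\frac{p_U(p-p_U)}p+\frac{q_U(q-q_U)}q+v_U\sum_{a\in I_0}|f_a-g_a| .$$
The first two terms integrate to at most $V_U$ in total. The third integrates to at most $V_0$, because $v_U\le1-v_a$ for $a\in I_0$. Altogether,
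$$\int\phi\,(p-q)\ge\Delta_0+\|\bar f-\bar g\|_1-4V_0-3V_U. \tag{5}$$

**Step 2 (the close pairs).** Fix $a\in I_0$ and write $g_a=f_ae^u$. By Lemma 2(b), $\|f_a-g_a\|_1\le2\tau\pi_a$. In particular $\pi_a'\le1.1\pi_a$ and $\|f_a-g_a\|_1\le\min\{\pi_a,\pi_a'\}$. So the pairs in which either confusion exceeds $\eta_0$ contribute at most $b$ to $V_0$.

Consider any other pair. The properties of $\theta$ give
$$f_a(1-v_a)\le\theta(h_a,h-h_a)\le\theta(h_a,p-f_a)+\theta(h_a,q-g_a)\le f_a(1-w_a)+g_a(1-w_a')+|f_a-g_a| .$$
We will choose $\eta_0\le\tau$, so $\int f_a(1-v_a)\le5\tau\pi_a$. By the Cauchy–Schwarz inequality and Lemma 2(b),
$$\int|f_a-g_a|(1-v_a)\le\pi_a\|e^u-1\|_{f_a}\sqrt{5\tau}\le C\sqrt\tau\,\|f_a-g_a\|_1 .$$
Fix $\tau$ so small that Lemma 2 applies and $C\sqrt\tau\le1/8$. Then
$$V_0\le\Delta_0/8+b. \tag{6}$$

**Step 3 (the remaining components).** Define
$$J=|\bar f-\bar g|+(q_U-\bar g).$$
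By (4), $\int J\le\|\bar f-\bar g\|_1+V_U$.

Fix a nonzero $f_i$ with $i\in U$, and let $\gamma$ be its Gaussian law. Put $\ell_j=\log(g_j/f_i)$ for the nonzero $g_j$ with $j\in U$. By maximality of the pairing, $\|\ell_j\|_{L^2(\gamma)}\ge\tau$ for every $j$. With $S$ and $B$ as in Lemma 1, let
$$E_i=B\cup\{x:|\ell_j(x)|\ge\tau/2\text{ for all }j\}.$$
Then $E_i^c\subset S$, so $\gamma(E_i^c)\le288\gamma(B)\le288\gamma(E_i)$. Thus $\gamma(E_i)\ge1/289$.

Let $A_i$ be the set on which $i$ is the first index in $U$ attaining $\bar f$. We claim that $J\ge\tau f_i/4$ on $E_i\cap A_i$. There are two cases.

- If $\bar g=0$ or $|\log(\bar g/f_i)|\ge\tau/2$, then $|\bar f-\bar g|\ge(1-e^{-\tau/2})f_i\ge\tau f_i/4$.
- Otherwise the point lies in $B$, and the index $j$ that witnesses this does not attain $\bar g$. Then $q_U-\bar g\ge g_j\ge e^{-17\tau}f_i\ge\tau f_i/4$.

Consequently
$$\frac{\pi_i}{289}\le\int_{A_i^c}f_i+\frac4\tau\int_{A_i}J .$$
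The sets $A_i$ are disjoint, and $\sum_i\int_{A_i^c}f_i=\int(p_U-\bar f)\le V_U$. Summing over $i$ bounds $\int p_U$ by $(C/\tau)(\|\bar f-\bar g\|_1+V_U)$. Also $\int q_U\le\int p_U+\|\bar f-\bar g\|_1+V_U$ by (4). Hence, for a universal constant $K\ge1$,
$$m\le K\big(\|\bar f-\bar g\|_1+V_U\big). \tag{7}$$

**Step 4 (combining the bounds).** Set $\eta_0=\min\{\tau,1/(8K)\}$ and $c_1=1/(2K)$. By (5), (6) and (7),
$$\int\phi\,(p-q)\ge\Delta_0+\frac mK-4V_0-4V_U\ge c_1\Delta_*-8\big(b(F)+b(G)\big). \tag{8}$$
The left side is at most $\|p-q\|_1$, which proves the theorem. ∎

### 4.2 Proof of Theorem 2

Here we apply Lemma 1 under the components of $G$, with a large value of $\tau$. Part (i) is trivial if $\beta=0$, which forces $M=1$, or if $\beta^{1/35}>1/e$. Otherwise define $\tau\ge2$ by $e^{-\tau/2}=\beta^{1/35}$. Then also $e^{17\tau}\beta=\beta^{1/35}$.

In this proof, let $\bar f=\max_{i\in[M]}f_i$, and let $A_i$ be the set on which $i$ is the first maximizer.

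**Step 1 (each fitted component lies in one cell).** Let $E=\{\bar f<q/2\}$. Then
$$\int_Eq\le2\int_E(q-\bar f)\le2\|p-q\|_1+2\beta .$$
Fix $j$, let $\gamma$ be the Gaussian law of $g_j$, and put $\ell_i=\log(f_i/g_j)$. Define
$$E_j=E\cup\{\bar f\ge e^{\tau/2}g_j\}\cup\{p-\bar f\ge e^{-17\tau}g_j\}.$$
Then
$$\int_{E_j}g_j\le\int_Eg_j+e^{-\tau/2}+e^{17\tau}\beta=\int_Eg_j+2\beta^{1/35}.$$
At a point of $A_i\setminus E_j$, we have $-\log2\le\ell_i<\tau/2$, and $\ell_{i'}<-17\tau$ for all $i'\ne i$. In particular, the set $B$ of Lemma 1 is contained in $E_j$.

If $\|\ell_i\|_{L^2(\gamma)}\ge\tau$ for all $i$, then $E_j^c\subset S$, and we choose $\sigma(j)$ arbitrarily. Otherwise choose $\sigma(j)$ with $\|\ell_{\sigma(j)}\|_{L^2(\gamma)}<\tau$. In that case a point outside $A_{\sigma(j)}\cup E_j$ has $|\ell_{\sigma(j)}|>17\tau$, so it belongs to $S$. In both cases $A_{\sigma(j)}^c\subset S\cup E_j$, and Lemma 1 gives $\gamma(A_{\sigma(j)}^c)\le289\gamma(E_j)$. Multiplying by $\pi_j'$ and summing,
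$$L:=\sum_j\int_{A_{\sigma(j)}^c}g_j\le578\big(\|p-q\|_1+\beta+N\beta^{1/35}\big).$$

**Step 2 (proof of (i)).** Let $q_i=\sum_{\sigma(j)=i}g_j$. Then
$$\sum_i\|q_i-q1_{A_i}\|_1=2L,\qquad \sum_i\|f_i-p1_{A_i}\|_1=2\beta .$$
Hence $\sum_i\|f_i-q_i\|_1\le\|p-q\|_1+2\beta+2L$, which gives (i).

**Step 3 (proof of (ii)).** By (1), $\beta\le\eta\le c_0\kappa^{70}$. Since $N\le M\le1/\kappa$, part (i) gives
$$\sum_i\|f_i-q_i\|_1\le\alpha\kappa,\qquad \alpha=C(c_0+c_0^{1/35}).$$
For small $c_0$ we have $\alpha<1$, so no $q_i$ vanishes and $\sigma$ is a bijection. Relabel $G$ accordingly. The Lipschitz property of $\theta$ gives $\pi_i'\eta_i'\le\pi_i\eta_i+\alpha\kappa$, where $\eta_i'$ is the confusion in $G$. Also $\pi_i'\ge(1-\alpha)\pi_i$. Thus $\eta_i'\le(c_0+\alpha)/(1-\alpha)\le\eta_0$ if $c_0$ is small enough. Then $b(F)=b(G)=0$, and Theorem 1 applies. ∎

### 4.3 Proof of Theorem 3

We use the functions (3) as tests in a max-min estimator, in the tradition of [6, 13]. Put
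$$r_n=\sqrt{(MD+t)/n}+(MD\log M)/n .$$
Since $\Delta\le2$, we may assume $n\ge MD+t$. The next lemma is proved in Appendix B.

**Lemma 3.** *Fix $F$ with at most $M$ components, and let $P_n$ be the empirical law of the uncorrupted sample. With probability at least $1-e^{-t}$, the following holds. For every $G$ with at most $M$ components, every pairing of $F$ with $G$, and every $\lambda\in(0,1]$, the function (3) satisfies*
$$|(P_n-P)\phi|\le\lambda\Delta_*+Cr_n/\lambda .$$

For each unordered pair $\{G,G'\}$ of distinct mixtures, fix one order and let $\phi_{G,G'}$ be the function built in Section 4.1. Set $\phi_{G',G}=-\phi_{G,G'}$ and $\phi_{G,G}=0$. In either order, the test has the form (3) for some pairing and satisfies (8). With $\tilde P_n$ the empirical law of the observed sample, define the antisymmetric statistic
$$\mathcal T(G,G')=\tilde P_n\phi_{G,G'}-\frac12\int\phi_{G,G'}\,(q+q')+4b(G')-4b(G).$$

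Let $\mathcal C$ be a countable set of mixtures with at most $M$ components that is dense in this class for the metric $\Delta(G,G')+|b(G)-b(G')|$. It exists because the graph of $b$ is a subset of a separable metric space. Let $\hat F\in\mathcal C$ maximize $\inf_{G'\in\mathcal C}\mathcal T(G,G')$ over $G\in\mathcal C$, to within $1/n$.

Suppose first that $F\in\mathcal C$. Corruption changes $\mathcal T$ by at most $2\varepsilon$. By (8) and Lemma 3 with $\lambda=c_1/4$, every $G\in\mathcal C$ satisfies
$$\mathcal T(F,G)\ge\frac{c_1}4\Delta(F,G)-\omega,\qquad \omega=8b(F)+Cr_n+2\varepsilon .$$
In particular $\inf_G\mathcal T(F,G)\ge-\omega$. The definition of $\hat F$ and antisymmetry now give
$$-\omega-\frac1n\le\mathcal T(\hat F,F)=-\mathcal T(F,\hat F)\le\omega-\frac{c_1}4\Delta(F,\hat F).$$
This is the claimed bound.

For general $F$, choose $F'\in\mathcal C$ within $e^{-t}/n$ of $F$ in the metric above. Uncorrupted samples from $F$ and $F'$ can be coupled to coincide with probability at least $1-e^{-t}$. The bound for $F'$ then implies the bound for $F$. ∎

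### 4.4 Proof of Theorem 4

For $s=(s_1,\dots,s_M)\in\mathcal Q^M$, write $\|s\|_F^2=\sum_i\int s_i^2f_i$ in this subsection. Put $u_i=\log(g_i/f_i)$, so that $R(G)=\|u\|_F$. Let
$$\zeta=(\eta+\|u\|_F^2/\kappa)^{1/4}.$$
Following [27], we interpolate between $F$ and $G$. Let $w^z$ be the posterior weights of the list $(f_ie^{zu_i})_i$, for $z\in[0,1]$. The next two lemmas are proved in Appendix C.

**Lemma 4.** *If $\|u\|_F^2\le c\kappa$, then for all $i$, all $z\in[0,1]$ and all $s\in\mathcal Q$,*
$$\int p\,w_i^z(1-w_i^z)s^2\le C\zeta\int s^2f_i,\qquad \int p\,w_i^zs^2\le C\int s^2f_i .$$

**Lemma 5.** *Let $f$ be a component, and let $y\in\mathcal Q$ satisfy $\|y\|_f\le c$. There is a unique component $g$ with $\int sg=\int s(1+y)f$ for all $s\in\mathcal Q$, and it satisfies $\|\log(g/f)\|_f\le2\|y\|_f$.*

**Step 1 (the population update).** Define $y_i\in\mathcal Q$ by
$$\int s(1+y_i)f_i=\int s\,w_i^1\,p\qquad\text{for all }s\in\mathcal Q .$$
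We have $w_i^0p=f_i$ and $\partial_zw_i^z=w_i^z(u_i-\sum_jw_j^zu_j)$. Therefore
$$\|y\|_F^2=\sum_i\int p\,y_i(w_i^1-w_i^0)=\int_0^1\!\!\int p\,\operatorname{Cov}_{w^z}(y,u)\,dx\,dz,$$
where the covariance is over an index drawn from $w^z(x)$. For any probability vector $w$,
$$\operatorname{Var}_w(y)=\tfrac12\sum_{i\ne j}w_iw_j(y_i-y_j)^2\le2\sum_iw_i(1-w_i)y_i^2 .$$
The Cauchy–Schwarz inequality and Lemma 4 give $\|y\|_F\le C\zeta\|u\|_F$. Since $\|y_i\|_{f_i}\le\|y\|_F/\sqrt\kappa$ is small, Lemma 5 gives $R(G^+)\le2\|y\|_F$. This proves (i).

**Step 2 (the sample update).** Define $\hat y_i$ in the same way from a fresh sample of size $n$. Let $(e_{ik})_{k\le D}$ be an orthonormal basis of $\mathcal Q$ for the inner product $\int ss'f_i$. By Lemma 4,
$$\mathbb E\|\hat y-y\|_F^2\le\frac1n\sum_{i,k}\int p\,(w_i^1e_{ik})^2\le\frac{CMD}n .$$

Put $\delta_t=(2^{-t}+2^{t-T})/30$, so that $\sum_{t=1}^T\delta_t\le0.1$. Suppose $R(G^{t-1})^2\le c\kappa$. By Markov's inequality and Lemma 5, with conditional probability at least $1-\delta_t$,
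$$R(G^t)\le\tfrac14R(G^{t-1})+C\sqrt{MD/(n_t\delta_t)} .$$
Here $n_t\delta_t\ge n_0/30$, so the lower bound on $n_0$ ensures that Lemma 5 applies and that $R(G^t)^2\le c\kappa$. Also $n_t\delta_t\ge4^{t-T}n_T/30$. Unrolling the recursion gives
$$R(G^T)\le4^{-T}R(G)+C\sum_{t=1}^T2^{t-T}\sqrt{MD/n_T},$$
which proves (ii). ∎

## 5. Summary and discussion

**Separation.** Regev and Vijayaraghavan [23] construct, for any prescribed separation $o(\sqrt{\log M})$, two uniform spherical mixtures with different parameters at total variation distance $M^{-\omega(1)}$. Thus overlap $M^{-o(1)}$ does not suffice for polynomial sample complexity. Theorem 3 shows that overlap $\eta_0/M$ suffices for uniform mixtures with any covariances. The exponent $71$ in Theorem 2 and the constant $\eta_0$ have not been optimized.

**Sample size.** Theorem 3 is optimal up to a universal constant for $n\ge Md^2\log^2M$. We have not determined whether the term $Md^2\log M/n$ can be reduced below that range. The loss $\Delta$ weights components by their mass, so an accurate estimate of every single component costs further powers of $1/\kappa$.

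**Computation.** The estimator of Theorem 3 is not efficient. Statistical query and cryptographic lower bounds [9, 14] indicate that time $\mathrm{poly}(M,d)$ is unattainable for separated mixtures with general covariances. Our results show that the obstacle in this class is computational only.

**The basin of EM.** Theorem 4 needs only a constant bound on the confusion, and it allows all parameters to be unknown. Its basin is much smaller than those known for spherical components [25, 27], and it uses fresh samples at each step. Enlarging the basin and removing the sample splitting remain open.

## Appendix A

### A.1 Preliminaries

Gaussian hypercontractivity [19, Chapter 5] states that $\|s\|_r\le(r-1)\|s\|_2$ for $s\in\mathcal Q$ and $r\ge2$, under any Gaussian measure $\gamma$. Applying the Paley–Zygmund inequality to $s^2$ gives
$$\gamma\big(|s|\ge\|s\|_2/2\big)\ge(3/4)^2/81=1/144. \tag{9}$$

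### A.2 Proof of Lemma 1

We reveal a Gaussian vector gradually, as in stochastic localization [15]. After an affine change of variables, $\gamma$ is standard. Let $(W_t)_{t\in[0,1]}$ be a standard Brownian motion in $\mathbb R^d$. The conditional law of $W_1$ at time $t$ is $\gamma_t=\mathcal N(W_t,(1-t)I)$. Hence $Z_t=\gamma_t(B)$ is a nonnegative martingale with mean $\gamma(B)$, and its paths are continuous on $[0,1)$.

For each $j$, the quantity $\|\ell_j\|_{L^2(\gamma_t)}^2$ is a polynomial in $(W_t,t)$. So $t\mapsto\|\ell_j\|_{L^2(\gamma_t)}$ is continuous, and it runs from $\|\ell_j\|_{L^2(\gamma)}$ to $|\ell_j(W_1)|$. If $W_1\in S$, there are therefore $j$ and $t$ with $\|\ell_j\|_{L^2(\gamma_t)}=\tau$. If $t=1$, then $Z_t=1$. If $t<1$, then (9) and Chebyshev's inequality give
$$Z_t\ge\gamma_t\big(\tau/2\le|\ell_j|\le17\tau\big)\ge\frac1{144}-\frac1{289}>\frac1{288}.$$
By Doob's maximal inequality, $\gamma(S)\le\mathbb P(\sup_tZ_t>1/288)\le288\,\gamma(B)$. ∎

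### A.3 Proof of Lemma 2

For (a), hypercontractivity gives $\mathbb Ee^{8|u|}\le\sum_{r\ge0}(8e\delta)^r\le2$ when $\delta\le1/(16e)$. Pointwise,
$$|e^u-e^{u'}-(u-u')|\le|u-u'|\,(|u|+|u'|)\,e^{|u|}e^{|u'|}.$$
Hölder's inequality with four $L^8$ norms proves (a), with $C=392$. Taking $u'=0$ shows that $\|e^u-1\|_2\le2\|u\|_2$ whenever $\|u\|_2\le1/392$.

For (b), suppose $\epsilon=\|e^u-1\|_1\le1/600$. By Markov's inequality, $|e^u-1|\le300\epsilon$ outside a set of measure at most $1/300$. By (9), some point satisfies both this bound and $|u|\ge\|u\|_2/2$. At that point $|u|\le600\epsilon$, so $\|u\|_2\le1200\epsilon$. With $c=10^{-6}$, either hypothesis of (b) makes both of these estimates available. ∎

## Appendix B

### B.1 Preliminaries

We use the following standard facts; for the first two see [8, Sections 3 and 5].

1. A class of sets of VC dimension $V$ satisfies $\mathbb E\sup_A|P_n(A)-P(A)|\le C\sqrt{V/n}$.
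2. Let $\mathcal S(2n)$ be the largest number of subsets that a class cuts out of $2n$ points, and put $\Lambda=(\log\mathcal S(2n)+\log(8/\delta))/n$. With probability at least $1-\delta$, every set in the class satisfies $|P_n(A)-P(A)|\le2\sqrt{P(A)\Lambda}+4\Lambda$.
3. For $L\ge k$, any $L$ linear forms on $\mathbb R^k$ take at most $(2eL/k)^k$ sign patterns in $\{-1,0,1\}^L$.

### B.2 Proof of Lemma 3

We compare $\phi$ with $\phi^0=\sum_{a\in I_0}w_as_a$, which uses the true posterior weights.

**Step 1 (the labeled problem).** The function $\phi^0$ has the form $\sum_iw_i\operatorname{sign}(u_i)$ with $u_i\in\mathcal Q$. This is the conditional expectation of $\operatorname{sign}(u_Y(X))$ given $X$, where $Y$ is the true label. The sets $\{(y,x):u_y(x)>0\}$ are the positivity sets of a linear space of dimension at most $MD$. So their VC dimension is at most $MD$. Jensen's inequality and fact 1 give
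$$\mathbb E\sup|(P_n-P)\phi^0|\le C\sqrt{MD/n}.$$
By the bounded differences inequality, this supremum is at most $Cr_n$ with probability at least $1-e^{-t}/2$.

**Step 2 (a coupling).** Let $(\xi_a)$ be independent standard exponential variables. Let $a(x)$ maximize $h_a(x)/\xi_a$, and let $a^0(x)$ maximize $f_a(x)/\xi_a$, with ties going to the first index. Define
$$\psi(x)=s_{a(x)}(x),\qquad \psi^0(x)=s_{a^0(x)}(x)\,1\{a^0(x)\in I_0\}.$$
Then $\mathbb E_\xi\psi=\phi$ and $\mathbb E_\xi\psi^0=\phi^0$.

Fix $x$ and $a\in I_0$. The event that $f_a/\xi_a>h_{a'}/\xi_{a'}$ for all $a'\ne a$ has probability $f_a/(f_a+h-h_a)\ge f_a/h$. It forces $a(x)=a^0(x)=a$, so these events are disjoint. Since $p\le h$,
$$\mathbb E_\xi P(\psi\ne\psi^0)\le\int\frac ph\Big(h-\sum_{a\in I_0}f_a\Big)\le\Delta_*. \tag{10}$$

**Step 3 (relative deviations).** Consider the class of sets $\{\psi-\psi^0=z\}$, where $z\in\{\pm1,\pm2\}$ and $G$, the pairing and $\xi$ are arbitrary. There are at most $(2M)^{CM}$ choices of $z$, the number of components of $G$, and the ordered pairing. Given these choices, membership of $x$ is determined by the pairwise comparisons at $x$ of at most $4M$ quadratics. They are the logarithms of the nonzero functions among $f_a$, $g_a$, $f_a/\xi_a$ and $g_a/\xi_a$.

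On $2n$ points, these comparisons are the signs of at most $16nM^2$ linear forms in $4MD$ coefficients. Fact 3 gives $\log\mathcal S(2n)\le CMD\log(2nM/D)$. With $\delta=e^{-t}/2$ and $n\ge MD+t$, we obtain $\Lambda\le Cr_n$. On the event in fact 2, simultaneously for all $G$, all pairings, all $\xi$ and all $\lambda\in(0,1]$,
$$|(P_n-P)(\psi-\psi^0)|\le\lambda P(\psi\ne\psi^0)+Cr_n/\lambda .$$
Average over $\xi$, apply (10), and add the bound from Step 1. ∎

## Appendix C

### C.1 Proof of Lemma 4

Replacing $u$ by $zu$ only decreases $\|u\|_F$, so we may take $z=1$. The list $g_i=f_ie^{u_i}$ need not have total mass one. Write $q=\sum_ig_i$ and $w_i'=g_i/q$. Each $\|u_i\|_{f_i}$ is at most $\sqrt c$. Lemma 2(a) and hypercontractivity give
$$\int g_i\le2\pi_i,\qquad \int g_is^8\le C\pi_i\|s\|_{f_i}^8,\qquad \chi:=\sum_j\int\frac{(f_j-g_j)^2}{g_j}\le\sum_j\int f_ju_j^2e^{|u_j|}\le C\|u\|_F^2 .$$
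By the Cauchy–Schwarz inequality, $\int(p-q)^2/q\le\chi$. Hence
$$\int g_i(p/q)^2\le2\int g_i+2\chi\le C\pi_i .$$

Next, $|\sqrt{p-f_i}-\sqrt{q-g_i}|^2$ and $|\sqrt{f_i}-\sqrt{g_i}|^2$ are both at most $\sum_j(\sqrt{f_j}-\sqrt{g_j})^2$. Therefore
$$g_i(1-w_i')\le\min\{g_i,q-g_i\}\le2\min\{f_i,p-f_i\}+2\sum_j(\sqrt{f_j}-\sqrt{g_j})^2 .$$
Integrating gives $\int g_i(1-w_i')\le4\pi_i\eta+2\chi\le C\pi_i\zeta^4$.

Finally, $pw_i'=g_i\,p/q$. Hölder's inequality with exponents $2,4,4$ yields
$$\int p\,w_i'(1-w_i')s^2\le\Big(\int g_i\frac{p^2}{q^2}\Big)^{1/2}\Big(\int g_i(1-w_i')\Big)^{1/4}\Big(\int g_is^8\Big)^{1/4}\le C\zeta\pi_i\|s\|_{f_i}^2 .$$
The same argument without the factor $1-w_i'$ proves the second inequality. ∎

### C.2 Proof of Lemma 5

Let $\Pi$ be the orthogonal projection onto $\mathcal Q$ for the norm $\|\cdot\|_f$. By Lemma 2(a), the map $u\mapsto y-\Pi(e^u-1-u)$ is a $\frac12$-contraction of the ball $\{u\in\mathcal Q:\|u\|_f\le2\|y\|_f\}$ into itself. Its fixed point satisfies $\Pi(e^u-1)=y$. The function $g=fe^u$ is integrable, so it is a component, and it has the required moments. A component is determined by its moments of order at most two, which gives uniqueness. ∎
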